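# The limit law of the isolation and domination numbers of sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting fluctuations of the isolation number and the domination number of $G(n,p)$ whenever $\log(np)\gg\sqrt{\log n}$ and $p\le n^{-1/3}$. Up to a small error, each is the rounded value of an affine function of the number of edges. It follows that each is concentrated on two values if and only if $p\gg(\log n/n)^{2/3}$. Below this threshold, each is asymptotically normal with variance $(2+o(1))\log^2(np)/(n^2p^3)$.

## 1. Introduction

For a vertex set $S$ in a graph $G$, let $U_S=V(G)\setminus N[S]$. The set $S$ is *dominating* if $U_S$ is empty, and *isolating* if $U_S$ is independent. The smallest sizes of such sets are the domination number $\gamma(G)$ and the isolation number $\iota(G)$ of Caro and Hansberg [3].

### Previous results

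Ploscaru [10, Theorem 1.2] proved that $\iota(G(n,p))$ is concentrated on two consecutive values, located at the first-moment threshold, when $p\gg n^{-1/2}\log^{3/2}n$ and $p$ is bounded away from 1. He asked whether two-point concentration persists for $p=n^{-\alpha}$ with $1/2\le\alpha<2/3$.

For domination, the best result is due to Bohman, Warnke and Zhu [2], improving on [12, 6]. They proved two-point concentration for $p\ge n^{-2/3}\log^3n$. They also showed that if $1/n\ll p\ll(\log n/n)^{2/3}$, then it fails for *some* edge probability in $[p,2p]$. They left open the logarithmic gap between these ranges, and whether it fails for *every* such $p$. To our knowledge, neither the variance nor the limit law was known for either parameter at $p=n^{-\alpha}$ with $2/3\le\alpha<1$.

### New results

Let $G\sim G(n,p)$, and let $X$ be either $\iota(G)$ or $\gamma(G)$. Call an isolating set, respectively a dominating set, a *solution*. Let $Z_k$ be the number of solutions of size $k$, and put
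$$M_k=\mathbb EZ_k,\qquad k_0=\min\{k:M_k\ge1\},$$
$$\sigma=\frac{\sqrt2\,\log(np)}{np^{3/2}},\qquad \xi=\frac{|E(G)|-\binom n2p}{\sqrt{\binom n2p(1-p)}}.$$
Let $\mathcal N$ denote a standard normal variable.

**Theorem 1.** *Suppose that*
$$\log(np)\gg\sqrt{\log n}\qquad\text{and}\qquad p\le n^{-1/3}.\tag{1}$$
*There are a deterministic $\kappa=k_0+O((np)^{-1/8}/p)$ and a random variable $R$ with $\mathbb ER^2=o(1+\sigma^2)$ such that*
$$X=\lceil\kappa-\sigma\xi+R\rceil .$$
*Consequently:*

1. *If $\sigma\to0$, then whp $X$ takes one of two consecutive values.*
2. *If $\liminf\sigma>0$, then $\sup_{k\in\mathbb Z}|\mathbb P(X\le k)-\mathbb P(\kappa+\sigma\mathcal N\le k)|\to0$.*
3. *If $\sigma\to\infty$, then $\operatorname{Var}X\sim\sigma^2$ and $(X-\mathbb EX)/\sigma\to\mathcal N$ in distribution.*

**Corollary 2.** *Let $p$ be bounded away from 1, with $\log(np)\gg\sqrt{\log n}$. Each of $\iota(G(n,p))$ and $\gamma(G(n,p))$ is concentrated on two values if and only if $p\gg(\log n/n)^{2/3}$.*

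This answers Ploscaru's question with the exact threshold. It also closes the logarithmic gap in [2], and settles the non-concentration question of [2] for $\log(np)\gg\sqrt{\log n}$.

In general we do not obtain a formula for $\kappa$ more precise than the one stated. The next theorem identifies the two values once $p$ exceeds the threshold by a polylogarithmic factor. It also extends the gap estimate of [10, Theorem 1.3(i)], proved there for $p=n^{-o(1)}$.

**Theorem 3.** (a) *There is an absolute constant $C$ such that, if $n^{-2/3}\log^Cn\le p\le n^{-1/3}$, then whp $X\in\{r,r+1\}$, where $r=\min\{k:M_k\ge1/\log n\}$.*

(b) *Under* (1), *whp*
$$\gamma(G)-\iota(G)\sim\frac2p\left(\frac{\log\log(np)}{\log(np)}\right)^2.$$

### Method

We do not try to compare $Z_k$ precisely with its mean. Instead, we show that deleting almost any edge lowers $\log Z_k$ by almost the same amount. The Efron–Stein inequality then gives a linear approximation in $|E(G)|$.

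The main step is to prove that most solutions *of a typical graph* are far from all other solutions. We do this in Section 4 by applying Harris's inequality to the reciprocal of a solution count. Isolation is not a monotone property, but the number of solutions containing a given set $A$ is increasing in the edges that meet $N[A]$.

The series $\Phi$ and the three-group expansion in Section 3 come from [10]. Combining a weak second-moment bound with concentration goes back to Frieze [5]. Section 5 is a form of the cavity method [11]. The link between small variance and many distant near-optimal solutions is a theme of Chatterjee [4], and isolated solutions play a related role in the symmetric perceptron [9].

## 2. Conventions

Assume (1), and put
$$d=np,\qquad L=\log d,\qquad q=-\log(1-p).$$
Then $L\le\log n=o(L^2)$ and $1/p\ge\sqrt d$. In particular, every positive power of $d$ exceeds every power of $\log n$. Set
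$$w=\frac{d^{-1/8}}p,\qquad J=\frac{L^{-3/2}}p,\qquad \Lambda=L\sqrt{\log n},\qquad H=(\log n)^{9/4}.$$
Thus $\log n\ll\Lambda\ll L^2\ll H\le L^{9/2}$.

The symbol $\mathcal E$ denotes any quantity of absolute value at most $L^{O(1)}(1+1/(dp))$, with an absolute implied constant. Note that $\mathcal E=o(d^{-3/8}/p)$.

An event holds *with overwhelming probability* (wop) if it fails with probability $n^{-\omega(1)}$. All our estimates are uniform, so we may intersect polynomially many such events. Wop every degree is within $d^{2/3}$ of $d$. We set $0/0=0$.

We use the inequalities of Chernoff, Azuma and Harris [7]. We also use $\mathbb P(Y\ge x)\le(e\,\mathbb EY/x)^x$ for sums $Y$ of independent indicators. The Efron–Stein inequality [1, Theorem 3.1] gives, for any function $g$,
$$\operatorname{Var}g(G)\le\mathbb E\sum_{e\in E(G)}\bigl(g(G)-g(G-e)\bigr)^2.\tag{2}$$

Finally, let $G'$ be obtained from $G$ by resampling each pair independently with probability $s$. The reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen [8] gives, for any sets of graphs $\mathcal A,\mathcal B$,
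$$\mathbb P(G\in\mathcal A,\ G'\in\mathcal B)\ge\bigl(\mathbb P(\mathcal A)\mathbb P(\mathcal B)\bigr)^{2/s}.\tag{3}$$

## 3. Moment estimates

### The first moment

Let $h(t)=e^{-q\binom t2}$ for isolation, and $h(t)=\mathbf 1_{t=0}$ for domination. Put
$$\Phi(x)=\sum_{t\ge0}\frac{x^th(t)}{t!}.$$
Since $h$ is nonincreasing, $0\le(\log\Phi)'\le1$.

Suppose that $qk=L-2\log L+O(1)$, and write
$$a=e^{-qk}=\Theta(L^2/d),\qquad \mu=\mu_k=na=\Theta(L^2/p).$$
For domination, $\Phi=1$. For isolation, [10, Lemma 4.2] gives $\log\Phi(x)\sim\log^2(qx)/(2q)$ when $qx\to\infty$, so
$$\log\Phi(\mu)\sim2(\log L)^2/p.\tag{4}$$

A fixed $k$-set $S$ is a solution with $|U_S|=t$ with probability
$$\rho(t)=\binom{n-k}ta^t(1-a)^{n-k-t}h(t).$$
For $t\le L/p$, this equals $e^{-\mu+\mathcal E}\mu^th(t)/t!$. From $t=\lfloor L/p\rfloor$ onwards, both $\rho(t)$ and $\mu^th(t)/t!$ at least halve at each step. Hence
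$$\rho:=\mathbb P(S\text{ is a solution})=e^{-\mu+\mathcal E}\Phi(\mu),$$
and $\log M_k=f(k)+\mathcal E$, where
$$f(k)=\log\binom nk-\mu_k+\log\Phi(\mu_k)=(1+o(1))\frac{L^2}p-\mu_k.$$
Since $\mu_k-\mu_{k+1}=p\mu_k$, we have $L/2\le f(k+1)-f(k)=O(L^2)$.

Supersets of solutions are solutions, so $M_k$ is nondecreasing for $k\le n/2$. It follows that $f(k_0)=\mathcal E$ and $\mu_{k_0}\sim L^2/p$. Define
$$\beta=p\mu_{k_0}\sim L^2,\qquad \mathcal K=\{k\in\mathbb Z:|k-k_0|\le w\}.$$
From now on $k\in\mathcal K$. We have $kp\le L$, $k\sim L/p$, and
$$ad=\beta+o(1),\qquad M_k\le e^{O(L^2w)},\qquad M_{k_0}=e^{\mathcal E},\qquad M_{\lceil k_0-w/2\rceil}\le e^{-w}.\tag{5}$$

### One solution

A vertex $v\notin S$ is a *private neighbour* of $u\in S$ if $N(v)\cap S=\{u\}$. An edge is *critical* for a solution $S$ if its deletion makes $S$ cease to be a solution. Every critical edge joins a vertex of $S$ to one of its private neighbours.

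Define $t_*$ by $t_*e^{qt_*}=\mu_{k_0}$. Then
$$t_*\sim\frac{2\log L}p,\qquad e^{-qt_*}=\Theta\left(\frac{\log L}{L^2}\right).$$
Call a solution $S$ of size $k$ *typical* if it has the following properties. The first two are required only for isolation.

- **(T1)** $\bigl||U_S|-t_*\bigr|\le1/(pL)$.
- **(T2)** $|U_S\setminus N[B]|\ge0.9t_*$ for every set $B$ disjoint from $S$ with $|B|\le J$.
- **(T3)** Each vertex of $S$ has at most $1/(pL)$ private neighbours.
- **(T4)** At least $(1-2/L)\beta k$ edges are critical for $S$.

An *exchange* is a pair $(A,B)$ of disjoint vertex sets with $1\le|A|\le J$ and $|B|\le|A|$. It *works* for $S$ if $A\subseteq S$, $B\cap S=\emptyset$, and $(S\setminus A)\cup B$ is a solution. There are at most $(n+1)^{2j}=e^{o(jL^2)}$ exchanges with $|A|=j$, and at most $e^{O(JL)}=e^{o(1/p)}$ in total.

**Lemma 4.** *Condition on a fixed $k$-set $S$ being a solution. Then $S$ is atypical with probability at most $\exp(-L^{-3}/p)$. The expected number of exchanges that work for $S$ is at most $e^{-L^2/3}$.*

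*Proof.* For isolation,
$$\frac{\rho(t+1)}{\rho(t)}=\frac{(n-k-t)a}{(t+1)(1-a)}e^{-qt}.$$
The logarithm of this ratio is $O(d^{-1/8})$ at $t=\lfloor t_*\rfloor$, and it decreases by at least $q$ at each step. So, for $x\ge1/(pL)$, the conditional probability that $\bigl||U_S|-t_*\bigr|\ge x$ is at most $e^{-px^2/4}$. This handles (T1).

Condition further on $U_S=U$. Pairs inside $U$, or between $U$ and $S$, are non-edges. Each $v\notin S\cup U$ independently has its neighbourhood in $S$ conditioned to be nonempty. All other pairs are unaffected.

For (T2), we have $\bigl||U|-t_*\bigr|\le t_*/100$ except with probability $e^{-2/p}$. In that case, $|U\cap N[B]|$ is at most $J$ plus a binomial variable of mean at most $|U|Jp=o(t_*)$. That variable exceeds $t_*/20$ with probability at most $e^{-t_*}$. A union bound over $B$ shows that (T2) fails with probability at most $e^{-1/p}$.

The number of private neighbours of a vertex is binomial with mean $O(L^2)$. So (T3) fails with probability at most $ke^{-1/(pL)}$.

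For (T4), count the private neighbours of vertices of $S$, retaining in the isolation case only those with a neighbour in $U$. Each gives a critical edge. Given $U$ satisfying (T1), this count is binomial with mean at least $(1-1/L)\beta k$. By Chernoff's inequality, (T4) then fails with probability $e^{-\Omega(L/p)}$. This proves the first assertion.

Now fix an exchange with $A\subseteq S$, $B\cap S=\emptyset$ and $|A|=j$. Expose the pairs between $B$ and $U$. For isolation, suppose that $U'=U\setminus N[B]$ has size at least $0.9t_*$.

A vertex $v\notin S\cup U\cup B$ prevents the exchange from working if it has no neighbour in $(S\setminus A)\cup B$ and, for isolation, has a neighbour in $U'$. These events are independent for different $v$, and each has probability
$$(1-o(1))\frac{a(e^{qj}-1)}{1-a}\sim apj.$$
So the exchange works with probability at most $e^{-jL^2/2}$. Allowing for the failure of (T2), the required expectation is at most
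$$\sum_{j\ge1}(n+1)^{2j}e^{-jL^2/2}+e^{o(1/p)-1/p}\le e^{-L^2/3}.\qquad\square$$

### Two solutions

Write $Q_S=S\cup U_S$. In the next lemma, $(S,T)$ ranges over ordered pairs of solutions of size $k$, and $j=|S\setminus T|$.

**Lemma 5.**

(a) $\mathbb E\sum_{(S,T):\,qj\ge3}e^{|Q_S\cap Q_T|}\le e^{\mathcal E}M_k^2$.

(b) *The expected number of pairs with $J<j<3/q$ is at most $e^{-1/p}M_k$.*

(c) *The expected number of pairs with $qj<3$ is at most $2M_k$.*

*Proof.* Fix $k$-sets $S,T$, and put $\ell=k-j$ and $z=e^{-qj}$. A vertex outside $S\cup T$ lies in both $U_S$ and $U_T$ with probability $az$. It lies in only a specified one of them with probability $a(1-z)$, and in neither with probability $b=1-a(2-z)$. Put $x=(n-k-j)a/b=\mu+\mathcal E$.

If $S,T$ are both solutions, each of the first three groups is independent (empty, for domination). The probability that the groups have this property and have sizes $i,t,t'$ is at most
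$$e^{-\mu(2-z)+\mathcal E}\cdot\frac{(xz)^ih(i)}{i!}\cdot\frac{x^th(t)}{t!}\cdot\frac{x^{t'}h(t')}{t'!}.\tag{6}$$
This event does not depend on the pairs inside $S\cup T$.

(a) We have
$$|Q_S\cap Q_T|=\ell+i+|U_S\cap T|+|U_T\cap S|.$$
The last two terms depend only on pairs inside $S\cup T$, and each has law $\operatorname{Bin}(j,a)$. By Cauchy–Schwarz, the exponential of their sum has mean at most $e^{O(ka)}=e^{\mathcal E}$. Multiplying (6) by $e^i$ and summing, we find that $(S,T)$ contributes at most
$$\rho^2\exp(\ell+4\mu z+\mathcal E).$$

If $\ell\le k/2$, convexity gives
$$\mu z=\mu ae^{q\ell}\le\mu a+2\ell\mu\sqrt a/k=\mathcal E+o(\ell).$$
The proportion of pairs of $k$-sets with intersection size $\ell$ is at most $(k^2/n)^\ell/\ell!$. Since $k^2/n=\mathcal E$, these pairs contribute at most $e^{\mathcal E}M_k^2$.

The proportion of pairs with $\ell>k/2$ is at most $2^k(k/n)^{k/2}=e^{-(1/2+o(1))\mu}$. For $qj\ge3$ we have $\ell+4\mu z\le\mu/4$. So these pairs contribute $o(M_k^2)$.

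(b) In this range $1-z\ge qj/4$ and $jL^2\ge\sqrt L/p$. By (4), the sum of (6) is at most
$$e^{-\mu(2-z)+\mathcal E}\Phi(\mu)^3\le\rho\exp\left(-\mu(1-z)+O\bigl((\log L)^2/p\bigr)\right)\le\rho e^{-jL^2/5}.$$
Sum over $S$, over $j$, and over the at most $n^{2j}$ choices of $T$.

(c) Combine (b) with Lemma 4, and add the pairs with $S=T$. $\square$

Call two solutions of the same size *close* if $|S\setminus T|\le J$, and *far* if $|Q_S\cap Q_T|\le L^{-9}/p$.

**Lemma 6.** *Wop the following hold.*

(a) *For every $k\in\mathcal K$, all solutions of size $k$ are typical, and any two are close or far.*

(b) $|X-k_0|\le w/2$.

*Proof.* Part (a) follows from Lemmas 4 and 5, (5) and Markov's inequality, since $L^2w=o(L^{-9}/p)$. The lower bound in (b) also follows from (5).

Let $\mathcal A$ be the event that there is a typical solution of size $k_0$. Lemma 5 gives $\mathbb EZ_{k_0}^2\le e^{\mathcal E}M_{k_0}^2$. By Cauchy–Schwarz and Lemma 4, $\mathbb P(\mathcal A)\ge e^{-\mathcal E}$.

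Form $G'$ by resampling with probability $s=d^{-1/4}$. Condition on a fixed $k_0$-set $S$ being a solution of $G$, with $U_S=U$ and $|U|\le2t_*$. Let $Y$ count the vertices outside $S\cup U$ that are undominated by $S$ in $G'$, together with the edges of $G'[U]$. Then $Y$ is a sum of independent indicators, and
$$\mathbb EY\le\frac{nakps}{1-a}+|U|^2ps=O(sL^3/p)=o(w).$$
Hence $\mathbb P(Y>w/2)\le e^{-w}$. Adding at most $Y$ vertices to $S$ gives a solution of $G'$.

Let $\mathcal B=\{X>k_0+w/2\}$. A union bound over $S$ gives
$$\mathbb P(G\in\mathcal A,\ G'\in\mathcal B)\le M_{k_0}e^{-w}\le e^{-w/2}.$$
By (3), $\mathbb P(\mathcal B)\le e^{\mathcal E-sw/4}=n^{-\omega(1)}$, since $sw=d^{-3/8}/p$. $\square$

When (a) holds, closeness is an equivalence relation, because $k-2J>L^{-9}/p$. We call its classes *clusters*.

## 4. Most solutions are far from all others

Lemma 4 compares the number of close pairs with $M_k$. We need to compare it with $Z_k$, which may be much smaller.

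Let $Z_k^A$ count the solutions of size $k$ that contain $A$, and write $Z_k^u$ when $A=\{u\}$. We use the following observation.

**Monotonicity.** *Adding an edge with an end in $N[A]$ cannot decrease $Z_k^A$.*

Indeed, if $S\supseteq A$, the new edge does not lie inside $U_S$, and $U_S$ can only shrink.

Let $|A|=j$, and write $e(A,S\setminus A)$ for the number of edges between the two sets. We claim that, for every $y>0$,
$$\mathbb E\,\frac{\#\{\text{solutions }S\supseteq A\text{ of size }k:\ e(A,S\setminus A)\ge y\}}{Z_k^A}\le\left(\frac{ejL}y\right)^y.\tag{7}$$
Fix $S\supseteq A$ and expose all pairs except those between $A$ and $S\setminus A$. This determines whether $S$ is a solution. If it is, then $1/Z_k^A$ is decreasing in the remaining pairs. The event $e(A,S\setminus A)\ge y$ is increasing and has probability at most $(ejL/y)^y$.

By Harris's inequality, $S$ contributes at most $(ejL/y)^y\,\mathbb E[\mathbf 1_{S\text{ is a solution}}/Z_k^A]$. Now (7) follows from
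$$\sum_{S\supseteq A,\ |S|=k}\frac{\mathbf 1_{S\text{ is a solution}}}{Z_k^A}\le1.\tag{8}$$

**Lemma 7.** *Fix an exchange $(A,B)$ with $|A|=j$. Let $Y_{A,B}$ count the typical solutions of size $k$ for which it works. Then*
$$\mathbb E[Y_{A,B}/Z_k^A]\le\exp\bigl(-j(\beta-O(L))\bigr).$$

*Proof.* Let $W=N(A)\setminus(A\cup N[B])$. This set is determined by the pairs meeting $A\cup B$, and $|W|$ is binomial with mean $(1+O(L^{-3/2}))jd$. Except with probability $e^{-\Omega(jd/L^2)}$, we have
$$(1-1/L)jd\le|W|\le2jd.$$
Since $Y_{A,B}\le Z_k^A$, we may restrict to this event.

For a solution $S\supseteq A$ disjoint from $B$, define $W_S\subseteq W\setminus S$ as follows. For domination, $W_S=W\setminus S$. For isolation, $W_S$ consists of the vertices of $W\setminus S$ with a neighbour in $U_S\setminus N[B]$. We split the solutions counted by $Y_{A,B}$ into three types.

*Type 1: $|S\cap W|\ge jL^2$.* By (7), these contribute at most $e^{-2jL^2}$ to the expectation.

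*Type 2: $|S\cap W|<jL^2$ and $|W\setminus(S\cup W_S)|\ge jd/L$.* This occurs only for isolation. Expose the pairs meeting $A\cup B$, and fix $I\subseteq W$ with $|I|<jL^2$. Then expose all pairs that do not meet $W\setminus I$.

Since $A$ dominates $W$, this determines the family $\mathcal F_I$ of solutions $S\supseteq A$ of size $k$ with $S\cap W=I$. It also determines their sets $U_S$. By (T2), we need only consider members with $|U_S\setminus N[B]|\ge0.9t_*$.

For such an $S$, each vertex of $W\setminus I$ independently lies outside $W_S$ with probability at most $e^{-0.9qt_*}\le L^{-3/2}$. So $S$ is of type 2 with probability at most $e^{-jd/L}$. Using $Z_k^A\ge|\mathcal F_I|$ and summing over $I$, the contribution is at most
$$(n+1)^{jL^2}e^{-jd/L}\le e^{-2jL^2}.$$

*Type 3: all others.* Here $|W_S|\ge(1-3/L)jd$. Fix $S$. Expose the pairs meeting $A\cup B$, and then all pairs except those between $W\setminus S$ and $S\setminus A$. This determines $U_S$, $W_S$, and whether $S$ is a solution.

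If the exchange works, every vertex of $W_S$ has a neighbour in $S\setminus A$. This is an increasing event of probability at most $e^{-a|W_S|}$. Every unexposed pair meets $N(A)$, so $1/Z_k^A$ is decreasing in these pairs. By Harris's inequality and (8), the total contribution is at most
$$\exp\bigl(-(1-3/L)jad\bigr)=\exp\bigl(-j(\beta-O(L))\bigr).\qquad\square$$

**Proposition 8.** *Wop, for every $k\in\mathcal K$:*

(a) *each cluster has at most $\sqrt{2Z_k}$ members, and there are at least $Z_k/2$ clusters;*

(b) $Z_k\ge e^{\beta-\Lambda}Z_{k-1}$.

*Proof.* Assume Lemma 6(a). The number of ordered pairs of distinct close solutions is at most $\sum_{A,B}Y_{A,B}$. Since $Z_k^A\le Z_k$, Lemma 7 gives
$$\mathbb E\sum_{A,B}Y_{A,B}/Z_k\le e^{-L^2/2}.$$
So wop the squares of the cluster sizes sum to at most $2Z_k$. Together with Cauchy–Schwarz, this gives (a).

Every solution of size $k-1$ is obtained by removing a vertex from a solution of size $k$. Hence $Z_{k-1}\le\sum_uY_{\{u\},\emptyset}$. By Lemma 7, this sum divided by $Z_k$ has mean at most $e^{-\beta+O(\log n)}$. Markov's inequality gives (b). $\square$

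The proofs of Lemma 6(a) and Proposition 8 are unchanged if the graph has $n-1$ or $n-2$ vertices and all parameters keep their values. So wop their conclusions also hold in every $G-B$ with $|B|\le2$.

## 5. The effect of a vertex and of an edge

**Lemma 9.** *Let $(R_i)$ be a finite indexed family of vertex sets. Let $D$ be the maximum over $i$ of the number of indices $i'$, including possibly $i$, with $|R_i\cap R_{i'}|>L^{-9}/p$. Let $\Gamma$ omit each vertex independently with probability $e^{-\lambda}$, where $\lambda\le3p$. Let $Y$ count the indices $i$ with $R_i\cap\Gamma=\emptyset$. Then, with probability at least $1-e^{-L^5}$,*
$$Y\le(1+1/L)(\mathbb EY+L^7D).$$

*Proof.* Condition on $s$ specified members avoiding $\Gamma$. For all but at most $sD$ indices $i$, this increases the probability that $R_i$ avoids $\Gamma$ by a factor of at most $e^{3sL^{-9}}$. Thus
$$\mathbb EY^{s+1}\le\bigl(e^{3sL^{-9}}\mathbb EY+sD\bigr)\mathbb EY^s.$$
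For $s=\lfloor L^7\rfloor$, we obtain $\mathbb EY^s\le\bigl(e^{3/L^2}(\mathbb EY+L^7D)\bigr)^s$. Apply Markov's inequality. $\square$

We apply this lemma after exposing part of $G$, to a family determined by the exposed pairs. The quantities $\mathbb EY$ and $D$ are those of that family, and we bound them afterwards using the wop events. In particular, we never condition on those events. If the family consists of subsets of the sets $Q_S$, indexed by solutions of size $k$, then Lemma 6(a) and Proposition 8 give $D\le\sqrt{2Z_k}$.

**Lemma 10.** *Wop the following hold.*

(a) $Z_k(G-B)\le(1+o(1))Z_k+n$ *for all $k\in\mathcal K$ and $|B|\le2$.*

(b) $Z_k\le e^{\beta+\Lambda}\max\{Z_{k-1},1\}$ *whenever $k-1,k\in\mathcal K$.*

*Proof.* (a) Expose $G-B$ and put $Z'=Z_k(G-B)$. A solution of $G-B$ that dominates $B$ is a solution of $G$. Applying Lemma 9 to the neighbourhood of each vertex of $B$ gives
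$$Z_k\ge Z'-4\bigl(aZ'+L^7\sqrt{2Z'}\bigr).$$
If $Z'\ge n$, the right side is $(1-o(1))Z'$.

(b) Fix $u$ and expose $N(u)=\{v_1,\dots,v_m\}$. We may assume $m\le d+d^{2/3}$. Let $\mathcal F_i$ consist of the solutions $S\ni u$ of size $k$ for which none of $v_1,\dots,v_i$ is a private neighbour of $u$. Let $\nu_i$ be the number of clusters meeting $\mathcal F_i$.

Consider the members of $\mathcal F_{i-1}$ that do not contain $v_i$. Given $N(u)$, these members and their sets $Q_S$ are determined by $G-v_i$. Choose a maximal pairwise far subfamily $\mathcal P_i$ of them by a fixed rule. Apply Lemma 9 to the sets $S\setminus\{u\}$ with $S\in\mathcal P_i$, taking $\Gamma=N(v_i)\setminus\{u\}$. Here $D\le1$, so wop
$$|\mathcal P_i\setminus\mathcal F_i|\le(1+2/L)a|\mathcal P_i|+2L^7.$$

Suppose a cluster meets $\mathcal F_{i-1}$ but not $\mathcal F_i$. Its members in $\mathcal F_{i-1}$ do not contain $v_i$. By maximality, the cluster therefore contains a member of $\mathcal P_i\setminus\mathcal F_i$. Also $|\mathcal P_i|\le\nu_{i-1}$. Hence
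$$\nu_i\ge\bigl(1-(1+2/L)a\bigr)\nu_{i-1}-2L^7,$$
and so $\nu_m\ge e^{-\beta-O(L)}\nu_0-n$.

This holds wop for every $u$. By Proposition 8(a), some $u$ has $\nu_0\ge Z_k/(2n)$. If $S\in\mathcal F_m$, then $S\setminus\{u\}$ is a solution of $G-u$. Thus $\nu_m\le2Z_{k-1}+n$ by (a). The claim follows since $\Lambda\gg\log n$. $\square$

Call $k$ *rich* if $k-1,k\in\mathcal K$ and $Z_k\ge e^{H/2}$. For rich $k$, no vertex lies in appreciably more than its share of the solutions.

**Lemma 11.** *Wop, $Z_k^u\le(1+o(1))kZ_k/n$ for every rich $k$ and every vertex $u$.*

*Proof.* Put $\alpha=e^{-q(k-1)}$ for domination, and $\alpha=e^{-q(k-1)}(1-e^{-qt_*})$ for isolation. We first show that wop, uniformly in $u$ and rich $k$,
$$Z_k^u=(1+o(1))e^{\alpha d}Z_{k-1}(G-u)+o(Z_k/n).\tag{9}$$

Let $y=(\log n)^{9/8}$. By (7), the expected proportion of the solutions counted by $Z_k^u$ that have $|S\cap N(u)|>y$ is at most $e^{-y}$. The same bound holds for the solutions counted by $Z_{k-1}(G-u)$, since $N(u)$ is independent of $G-u$. So wop both proportions are at most $1/n$.

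Expose $N(u)$, and fix $I\subseteq N(u)$ with $|I|\le y$. There are $e^{o(H)}$ choices of $(k,u,I)$. Write $N(u)\setminus I=\{v_1,\dots,v_m\}$, where we may assume $m=d+O(d^{2/3})$. Let
$$G_i=G-\{u,v_{i+1},\dots,v_m\}.$$
Let $\mathcal F_i$ be the family of solutions $T$ of $G_i$ with $|T|=k-1$ and $T\cap N(u)=I$. These families decrease with $i$. The map $T\mapsto T\cup\{u\}$ identifies $\mathcal F_0$ with the solutions counted by $Z_k^u$ that meet $N(u)$ in $I$. At the other end, $G_m=G-u$.

Expose $G_0$, and let $D$ be the parameter of $\mathcal F_0$ in Lemma 9. Call $I$ *large* if $|\mathcal F_0|>ne^{3L^2}D$. For large $I$, expose $G_1,G_2,\dots$ in turn, and put
$$x_i=1-\frac{|\mathcal F_i|}{|\mathcal F_{i-1}|},\qquad \bar x_i=\mathbb E[x_i\mid N(u),G_{i-1}].$$
Stop if some $x_i$ exceeds $2a$. Until then,
$$|\mathcal F_{i-1}|\ge(1-2a)^m|\mathcal F_0|\ge nD.$$

A set is lost at step $i$ only if it avoids $N(v_i)$. Since $L^7/n=o(a)$, Lemma 9 shows that $x_i>2a$ has conditional probability at most $e^{-L^5}$. Apply Azuma's inequality to the variables $\min\{x_i,2a\}$, centred at their conditional means and stopped as above. Their sum exceeds $d^{-1/4}$ in absolute value with probability $\exp(-\Omega(\sqrt d/L^4))$. Since $ma^2=o(1)$, with probability at least $1-ne^{-L^5}$ we never stop and
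$$\log\frac{|\mathcal F_0|}{|\mathcal F_m|}=\sum_{i=1}^m\bar x_i+o(1).\tag{10}$$
As $H\le L^{9/2}$, wop (10) holds for all $(k,u,I)$ with $I$ large.

For domination, $\bar x_i=\alpha$. For isolation, $\bar x_i$ is the average over $T\in\mathcal F_{i-1}$ of
$$e^{-q(k-1)}\bigl(1-e^{-q|U_T(G_{i-1})|}\bigr).$$
The set $U_T(G_{i-1})$ consists of $U_{T\cup\{u\}}(G)$ and some private neighbours of $u$. By (T1) and (T3), its size is $t_*+O(1/(pL))$. Therefore
$$\bar x_i=\alpha+O(aL^{-3}\log L)=\alpha+o(1/d).$$
Thus $|\mathcal F_0|=(1+o(1))e^{\alpha d}|\mathcal F_m|$ for every large $I$.

The other sets $I$ contribute at most $e^{o(H)}\sqrt{Z_k}=o(Z_k/n)$ to each of $\sum_I|\mathcal F_0|$ and $e^{\alpha d}\sum_I|\mathcal F_m|$. Summing over $I$ proves (9).

Now sum (9) over $u$. We have $\sum_uZ_k^u=kZ_k$ and $\sum_uZ_{k-1}(G-u)\ge(n-k+1)Z_{k-1}$. Hence
$$e^{\alpha d}Z_{k-1}\le(1+o(1))kZ_k/n.$$
Substitute this and Lemma 10(a) into (9), noting that $ne^{\alpha d}=o(Z_k/n)$. $\square$

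Let $C_k(e)$ count the solutions of size $k$ for which the edge $e$ is critical. Put
$$c=\frac{2\beta k_0}{nd}\sim\frac{2L^3}{d^2}.$$

**Lemma 12.** *Wop, for every rich $k$:*

(a) $C_k(e)\le(1+o(1))cZ_k$ *for every edge $e$;*

(b) $\sum_eC_k(e)\ge(1-o(1))c\,|E(G)|\,Z_k$;

(c) *for all distinct $u,v$, at most $Ld^{-2}Z_k$ solutions of size $k$ have $u,v\in U_S$.*

*Proof.* (a) Condition on $uv$ being an edge, and expose $G-v$. This determines the solutions that contain $u$ but not $v$. Apply Lemma 9 to their sets $S\setminus\{u\}$, with $\Gamma=N(v)\setminus\{u\}$. By Lemma 11, the number for which $v$ is a private neighbour of $u$ is at most
$$(1+o(1))aZ_k^u+2L^7\sqrt{2Z_k}\le(1/2+o(1))cZ_k.$$
Add the same bound with $u$ and $v$ exchanged.

(b) This follows from (T4) and $|E(G)|\sim nd/2$.

(c) This is trivial for domination. For isolation, such an $S$ is a solution of $G-\{u,v\}$, and its set $Q_S$ in that graph avoids $N(u)\cup N(v)$. Apply Lemma 9 with $\lambda=2q$. By (T1) in $G-\{u,v\}$, each avoidance probability is
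$$O(a^2e^{-2qt_*})=O\bigl(d^{-2}(\log L)^2\bigr).$$
By Lemma 10(a), the count is $O\bigl(d^{-2}(\log L)^2Z_k+L^7\sqrt{Z_k}\bigr)$, which suffices. $\square$

## 6. Proofs of Theorem 1 and Corollary 2

Call a graph on $n$ vertices *good* if it satisfies the degree bound of Section 2 and the conclusions of Lemma 6, Proposition 8, and Lemmas 10 and 12. Here all $o(1)$ terms are fixed deterministic sequences. Wop $G$ is good.

**A real-valued version of $X$.** For good $G$, let $\varphi_G$ be the piecewise linear interpolation of $\log Z_k$ over the integers $X\le k\le k_0+w$. By Proposition 8(b) and Lemma 10(b), all its slopes lie in $[\beta-\Lambda,\beta+\Lambda]$, and
$$0\le\varphi_G(X)\le\beta+\Lambda.$$
Since $H=o(w)$, there is a unique $\tau(G)$ with $\varphi_G(\tau(G))=H$. For other graphs, put $\tau(G)=k_0$.

For good $G$, we have $H=\varphi_G(X)+(\beta+O(\Lambda))(\tau-X)$. Consequently
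$$-\zeta\le X-(\tau-H/\beta)\le1+\zeta,\qquad \zeta=O\left(\frac{\Lambda H}{L^4}\right)=O\left(\frac{(\log n)^{11/4}}{L^3}\right).$$
If $d\ge n^{1/4}$, then $\zeta=o(1)$. Otherwise $\sigma\ge n^{1/8}$, and $\zeta=o(\sigma)$. On graphs that are not good, the discrepancy is $O(n)$. We can therefore write
$$X=\lceil\tau-H/\beta+R_1\rceil,\qquad \mathbb ER_1^2=o(1+\sigma^2).\tag{11}$$

**Deleting an edge.** Let $G$ be good. Both $\lfloor\tau(G)\rfloor$ and $\lceil\tau(G)\rceil$ are rich, with $Z_k\ge e^{H-2\beta}$. Let $x_e$ be the linear interpolation of $C_k(e)/Z_k$ at $k=\tau(G)$. By Lemma 12,
$$0\le x_e\le(1+o(1))c,\qquad \sum_ex_e\ge(1-o(1))c\,|E(G)|.$$
It follows that
$$\sum_{e\in E(G)}(x_e-c)^2=o(c^2nd).\tag{12}$$

Suppose that $G-e$ is also good, and let $k$ be either of these two integers. Since $Z_k(G-e)\ge Z_k(G)-C_k(e)$, the size $k$ is rich in $G-e$ too. A solution of $G-e$ that is not a solution of $G$ leaves both ends of $e$ undominated. So Lemma 12(c), applied to $G-e$, gives
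$$Z_k(G-e)=Z_k(G)-C_k(e)+O\bigl(Ld^{-2}Z_k(G-e)\bigr).$$
Now $Ld^{-2}=o(c)$ and $c=o(1)$. Taking logarithms and interpolating, we obtain
$$\varphi_{G-e}(\tau(G))=H-x_e+o(c).$$
All slopes of $\varphi_{G-e}$ are $(1+o(1))\beta$. Hence, uniformly in $e$,
$$\tau(G-e)-\tau(G)=\frac{x_e+o(c)}\beta.\tag{13}$$

**Linear approximation.** Apply (2) to $g(G)=\tau(G)+(c/\beta)|E(G)|$. For each pair $e$,
$$\mathbb P\bigl(e\in E(G),\ G-e\text{ is not good}\bigr)\le\frac p{1-p}\,\mathbb P(G\text{ is not good}).$$
So the terms in which $G$ or $G-e$ is not good contribute $n^{-\omega(1)}$. By (12) and (13),
$$\operatorname{Var}g=o(c^2nd/\beta^2)=o(\sigma^2).$$
Moreover,
$$\frac c\beta\sqrt{\binom n2p(1-p)}\sim\frac{2L}{d^2}\sqrt{\frac{nd}2}=\sigma.$$
Therefore $\tau=\mathbb E\tau-\sigma\xi+R_2$, where $\mathbb ER_2^2=o(\sigma^2)$. Together with (11), this proves the representation in Theorem 1, with
$$\kappa=\mathbb E\tau-H/\beta=k_0+O(w).$$

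If $\sigma\to0$ and $m$ is a nearest integer to $\kappa$, then whp $X\in\{m,m+1\}$. For part 2, note that $X\le k$ exactly when $\kappa-\sigma\xi+R\le k$. In this case $R/\sigma\to0$ in probability, and $\xi\to\mathcal N$ in distribution. For part 3, $(X-\kappa)/\sigma+\xi\to0$ in mean square, while $\xi$ has mean 0 and variance 1. This proves Theorem 1. $\square$

*Proof of Corollary 2.* For $p\ge n^{-1/3}$, two-point concentration holds by the results of [10] and [2] quoted in Section 1. By passing to subsequences, we may therefore assume (1).

We have $\sigma\to0$ exactly when $p\gg(\log n/n)^{2/3}$, and then part 1 of Theorem 1 applies. Otherwise, $\sigma\ge\sigma_0>0$ along a subsequence. By part 2, any two values then have total probability at most $\mathbb P(|\sigma_0\mathcal N|\le1)+o(1)$, which is bounded away from 1. $\square$

## 7. Proof of Theorem 3

(a) Markov's inequality gives $X\ge r$ whp. Put $k=r+1$. By (5), $k\in\mathcal K$. Lemma 4, applied to the exchanges $(\{u\},\emptyset)$, gives
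$$M_k\ge e^{L^2/3}M_r\ge n^3.$$

For solutions $S,T$ of size $k$, let $\pi(S,T)$ count the ordered pairs $(u,v)$ such that $v$ is a private neighbour of $u$ for both $S$ and $T$.

Apply (2) to $Z_k$, and separate the positive and negative differences. This gives
$$\operatorname{Var}Z_k\le\mathbb E\Biggl[\sum_{e\in E(G)}\bigl(Z_k(G)-Z_k(G-e)\bigr)_+^2+2p\sum_{e\notin E(G)}\bigl(Z_k(G)-Z_k(G+e)\bigr)_+^2\Biggr].$$
Deleting an edge destroys a solution only if one end is a private neighbour of the other. Adding an edge destroys it only if both ends are undominated. Expanding the squares, we get
$$\operatorname{Var}Z_k\le\mathbb E\sum_{S,T}\bigl(2\pi(S,T)+p|U_S\cap U_T|^2\bigr).\tag{14}$$
Each summand is at most $n^2$.

By Lemma 5(c), pairs with $q|S\setminus T|<3$ contribute at most $2n^2M_k=o(M_k^2)$. Choose $\Delta=L^{O(1)}(1+n/d^2)$ that exceeds the absolute value of the exponent in Lemma 5(a) by at least $3\log n$. Among the other pairs, those with $|Q_S\cap Q_T|>\Delta$ contribute at most $M_k^2/n$.

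It remains to treat the pairs with $\ell=|S\cap T|\le\Delta$ and $|U_S\cap U_T|\le\Delta$. Fix $S,T$. Condition on the set of vertices outside $S\cup T$ that are dominated by both sets. Condition also on all pairs except those joining these vertices to $S\cup T$. This determines $U_S$, $U_T$, and whether both sets are solutions.

With $b$ as in Lemma 5, and using $q\Delta=o(1)$, the conditional mean of $\pi(S,T)$ is at most
$$\frac{n\ell p(1-p)^{2k-\ell-1}}b\le2da^2\Delta.$$
So these pairs contribute at most
$$(4da^2\Delta+p\Delta^2)\,\mathbb EZ_k^2\le L^{O(1)}\left(p+\frac1d+\frac n{d^3}\right)\mathbb EZ_k^2$$
to (14). This is $o(\mathbb EZ_k^2)$ if $C$ is large enough. Thus $\operatorname{Var}Z_k=o(\mathbb EZ_k^2)$, and
$$\mathbb P(X\le r+1)\ge M_k^2/\mathbb EZ_k^2\to1.$$

(b) Let $k_\gamma$ and $k_\iota$ be the values of $k_0$ for the two problems, and let $f_\gamma$ be the function $f$ for domination. Since $f(k_0)=\mathcal E$ in each problem, (4) gives
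$$f_\gamma(k_\gamma)-f_\gamma(k_\iota)\sim2(\log L)^2/p.$$
Between these two integers, $\mu_k\sim L^2/p$, so $f_\gamma(k+1)-f_\gamma(k)\sim L^2$. Therefore
$$k_\gamma-k_\iota\sim\frac{2(\log L)^2}{pL^2}.$$
This is much larger than $w$, so Lemma 6(b) completes the proof. $\square$
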